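# Sharp Fefferman–Stein inequalities and weighted maximal estimates on harmonic NA groups and on symmetric spaces of any rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be the centered Hardy–Littlewood maximal operator on a harmonic $NA$ group, or on a Riemannian symmetric space of noncompact type and arbitrary rank. We prove that the Fefferman–Stein inequality with the Orlicz maximal function $M_\Phi w$ on the right holds if and only if $\int_1^\infty dt/\Phi(t)<\infty$. We also determine the order of the best constant. Finally, we show in every rank that the admissibility condition of Ganguly, Rana and Sarkar is necessary and sufficient for the boundedness of $M$ on $L^p(w)$.

## 1. Introduction

Throughout, $X$ is one of the following:

- a Riemannian symmetric space of noncompact type and rank $\ell\ge1$, with the Killing metric;
- a harmonic $NA$ group, in which case we put $\ell=1$.

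Balls are open, and $V(r)=|B(x,r)|$. Put
$$A_rf(x)=\frac1{V(r)}\int_{B(x,r)}f,\qquad Mf=\sup_{r>0}A_r|f|.$$
Let $M^0$ and $M^\infty$ be the suprema over $r\le2$ and $r\ge2$ respectively. A weight is a positive, locally integrable function. We write $w\in A_{p,\mathrm{loc}}$ if $w$ satisfies Muckenhoupt's condition uniformly on balls of radius at most $2$.

Let $1<p<\infty$, $0<\beta<1$ and $\beta\le\alpha<p$. Following [GRS], a weight $w$ is **$(\alpha,\beta)$-admissible** if $w\in A_{p,\mathrm{loc}}$ and
$$\int_F(A_r\chi_E)\,w\le C\,V(r)^{\beta-1}\,w(E)^{\alpha/p}\,w(F)^{1-\alpha/p}\tag{1.1}$$
for all integers $r\ge1$ and all measurable sets $E,F$.

### Previously known results

On symmetric spaces, $M$ is bounded on $L^p$ for $p>1$ (Clerc–Stein [CS]) and is of weak type $(1,1)$ (Strömberg [St]). The same holds on harmonic $NA$ groups (Anker–Damek–Yacoub [ADY]).

The weighted theory began on trees [ORS, OR], using a method of Naor and Tao [NT]. Antezana and Ombrosi [AO] on real hyperbolic spaces, and Ganguly, Rana and Sarkar [GRS] on harmonic $NA$ groups, proved two theorems.

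1. For every $s>1$, the following variant of the Fefferman–Stein inequality [FS] holds:
$$w(\{Mf>\lambda\})\le\frac{C_s}{\lambda}\int|f|\,(M(w^s))^{1/s}.\tag{1.2}$$
It fails if $(M(w^s))^{1/s}$ is replaced by any iterate of $M$ applied to $w$.
2. Admissibility implies the strong type $(p,p)$ if $\beta<\alpha$, and the weak type $(p,p)$ if $\beta=\alpha$.

To my knowledge, (1.2) is the best known inequality of its kind. The recent fractional version on trees [IR] also uses a power $s>1$.

The second theorem was recently given a converse by Yang, Yuan and Zhang [YYZ] on trees, and by Rana [R] on real hyperbolic spaces. They characterize the strong type by a two-layer Muckenhoupt condition, by a testing condition, by exponential decay of averages, and by (1.1) with $\alpha=1$.

All these weighted results use tree-like or rank one geometry. Weighted estimates in higher rank are posed as an open problem at the end of [GRS].

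### New results

A *Young function* here is a convex, strictly increasing $\Phi:[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$ and $\Phi(1)=1$. Put
$$M_\Phi w(x)=\sup_{r>0}\,\inf\{\lambda>0: A_r(\Phi(w/\lambda))(x)\le1\},\qquad I_\Phi=1+\int_1^\infty\frac{dt}{\Phi(t)}.$$

**Theorem A.** *Let $1<p<\infty$. Each of the inequalities*
$$w(\{Mf>\lambda\})\le\frac{\mathsf C}{\lambda}\int_X|f|\,M_\Phi w,\tag{1.3}$$
$$\int_X(Mf)^p\,w\le\mathsf C\int_X|f|^p\,M_\Phi w\tag{1.4}$$
*holds for all $f$, all weights $w$ and all $\lambda>0$ if and only if $I_\Phi<\infty$. The best constant $\mathsf C$ is comparable to $I_\Phi$, up to factors that depend only on $X$ (and on $p$ in (1.4)).*

Two cases deserve mention.

- For $\Phi(t)=t(1+\log^+t)^a$, the inequalities hold with $M_{L(\log L)^a}$ **exactly when $a>1$**.
- For $\Phi(t)=t^s$, we obtain (1.2) in every rank, with the optimal constant $C_s\simeq s/(s-1)$.

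Theorem A is new already on the hyperbolic plane.

**Theorem B.** *Let $1<p<\infty$ and let $w$ be a weight. The following are equivalent.*

- (a) *$M$ is bounded on $L^p(w)$.*
- (b) *$w\in A_{p,\mathrm{loc}}$, and there are $C,\varepsilon>0$ with $\|A_r\|_{L^p(w)\to L^p(w)}\le Ce^{-\varepsilon r}$ for all $r\ge1$.*
- (c) *$w$ is $(1,\beta)$-admissible for some $\beta\in(0,1)$.*
- (d) *$w$ is $(\alpha,\beta)$-admissible for some $\beta<\alpha$.*

*Moreover, $(\beta,\beta)$-admissibility implies that $M:L^p(w)\to L^{p,\infty}(w)$ is bounded.*

For real hyperbolic spaces the equivalence is due to [R] and [AO]. It is new for all other $X$, and in higher rank even the sufficiency is new. Theorems A and B answer the higher rank question of [GRS] for the centered operator. We do not characterize the weak type, and we do not give a higher rank analogue of the two-layer condition.

The implication (a)$\Rightarrow$(b) comes from a more general result. Let $\mathcal Y$ be a Banach space of measurable functions on $X$ such that $|f|\le|g|$ and $g\in\mathcal Y$ imply $f\in\mathcal Y$ and $\|f\|\le\|g\|$. We say that $\mathcal Y$ has a *lower $q$-estimate* if
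$$\Big(\sum\|f_j\|^q\Big)^{1/q}\le C_{\mathcal Y}\Big\|\sum f_j\Big\|$$
for all finite families with disjoint supports.

**Theorem C.** *Suppose that $\mathcal Y$ has a lower $q$-estimate for some $q<\infty$. Then $M^\infty$ is bounded on $\mathcal Y$ if and only if there are $C,\varepsilon>0$ with $\|A_r\|_{\mathcal Y\to\mathcal Y}\le Ce^{-\varepsilon r}$ for all $r\ge1$.*

The proofs avoid the estimate for intersections of balls that confines [AO, GRS] to rank one. For Theorem A, we use Ionescu's theorem on the *uncentered* maximal operator to discard at most half of the mass of $w$. What remains obeys a pointwise bound. For Theorem C, we factor a large average through a very sparse set.

## 2. Preliminaries

Constants in $\lesssim$ and $\simeq$ depend only on $X$ unless stated otherwise. We use the following known facts. For (F1) and (F2), see [He, ADY].

**(F1)** $X$ is a solvable Lie group $N\rtimes\exp\mathfrak a$ with a left-invariant metric and identity element $o$. Here $\mathfrak a$ is abelian of dimension $\ell$. The Lie algebra is an orthogonal sum $\mathfrak a\oplus\bigoplus_\mu\mathfrak n_\mu$ over finitely many roots $\mu\in\mathfrak a$, and $[H,\xi]=\langle\mu,H\rangle\xi$ for $H\in\mathfrak a$, $\xi\in\mathfrak n_\mu$.

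Write $\sum_\mu(\dim\mathfrak n_\mu)\mu=h\omega$ with $h>0$ and $|\omega|=1$. Then $\langle\mu,\omega\rangle>0$ for every root. In the coordinates $x=n\exp H(x)$, the Riemannian measure is
$$dx=e^{-h\langle\omega,H\rangle}\,dn\,dH.$$
The map $x\mapsto H(x)$ is a $1$-Lipschitz homomorphism, and $d(x,x\exp H)=|H|$.

**(F2)** Any two points are joined by a unique geodesic. Every geodesic lies in a *flat*, that is, an isometrically embedded copy of $\mathbb R^\ell$. The subgroup $\exp\mathfrak a$ is a flat.

**(F3)** Put $\nu=(\ell-1)/2$. Then $V(r)\simeq r^{\dim X}$ for $r\le1$, and $V(r)\simeq r^\nu e^{hr}$ for $r\ge1$ [St, Kn, ADY].

**(F4)** The uncentered operator $\widetilde Mf(x)=\sup_{B\ni x}|B|^{-1}\int_B|f|$ is bounded on $L^3(X)$. Ionescu [I2] proved that it is bounded on $L^p$ for all $p>2$ on symmetric spaces of any rank. The Appendix gives a proof for harmonic $NA$ groups.

**(F5)** The local Muckenhoupt theorem: for $1<p<\infty$, boundedness of $M$ on $L^p(w)$ implies $w\in A_{p,\mathrm{loc}}$, and this in turn implies boundedness of $M^0$ on $L^p(w)$. As in [AO, GRS, R], the classical proof applies. Indeed, the measure is doubling on balls of bounded radius, and the local $A_p$ condition extends to balls of any bounded radius by chaining unit balls. We use (F5) only for Theorem B.

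By (F3), $c_V:=\sup_{r\ge1}V(r+1)/V(r)$ is finite. Hence
$$M^\infty f\le c_V\,T|f|,\qquad\text{where } T:=\sum_{r=1}^\infty A_r.\tag{2.1}$$
The operator $T$ has a nonnegative symmetric kernel.

Let $\gamma:\mathbb R\to X$ be a unit speed geodesic in a flat $\Pi$, and let $m\ge1$. Consider the $(\ell-1)$-dimensional disc in $\Pi$ that is orthogonal to $\gamma$ and has center $\gamma(\tau)$ and radius $\sqrt m$. It is a single point if $\ell=1$. Let $Z_m(\tau)$ be its open $1$-neighborhood in $X$.

**Lemma 2.1.** *We have $|Z_m(\tau)|\gtrsim m^\nu$. If $r\ge m$ and $|\tau-\tau'|\le r$, then $d(z,z')<r+4$ for all $z\in Z_m(\tau)$ and $z'\in Z_m(\tau')$.*

*Proof.* The disc contains $\gtrsim m^\nu$ points at mutual distance at least $2$. The unit balls about them are disjoint and lie in $Z_m(\tau)$. Pythagoras' theorem in $\Pi$ gives $d(z,z')<\sqrt{r^2+4m}+2\le r+4$. ∎

**Lemma 2.2.** *For $r_1,r_2\ge1$ and $f\ge0$, we have $A_{r_1+r_2}f\lesssim A_{r_1+4}A_{r_2+4}f$.*

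*Proof.* Let $d(x,y)<r_1+r_2$, and let $\gamma$ be a geodesic from $x=\gamma(0)$ to $y$. Put $m=\min(r_1,r_2)$ and $\tau=\min(r_1,d(x,y))$. By Lemma 2.1,
$$Z_m(\tau)\subset B(x,r_1+4)\cap B(y,r_2+4).$$
So the kernel of $A_{r_1+4}A_{r_2+4}$ at $(x,y)$ is $\gtrsim m^\nu/(V(r_1+4)V(r_2+4))$. By (F3), this is $\gtrsim1/V(r_1+r_2)$. ∎

## 3. Theorem A: the upper bound

**Proposition 3.1.** *Let $0\le w\in L^1(X)$. There is a measurable set $G$ with $w(G)\ge\frac12w(X)$ such that, for every Young function $\Phi$ with $I_\Phi<\infty$,*
$$T(w\chi_G)(y)\lesssim I_\Phi\,M_\Phi w(y)\qquad\text{for all }y\in X.$$

*Proof.* We may assume $w(X)>0$.

**Step 1: the set $G$.** Put $\kappa=e^{h/2}$ and
$$g=\big(\widetilde M(w^{1/3})\big)^3,\qquad W(x)=\sum_{j=0}^\infty\kappa^j\,g\big(x\exp(-j\omega)\big).$$
By (F4), $\int g\lesssim\int w$. By (F1), $\int g(x\exp(-j\omega))\,dx=e^{-hj}\int g$. Hence $\int W\le C_0\int w$, where $C_0$ depends only on $X$. Define
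$$G=\{W\le2C_0w\}.$$
Then $w(X\setminus G)\le(2C_0)^{-1}\int W\le\frac12w(X)$.

**Step 2: a lacunary sequence.** Fix $y$ with $M_\Phi w(y)<\infty$. Multiplying $w$ by a positive constant does not change $G$, so we may assume $M_\Phi w(y)=1$. Then $A_r(\Phi(w))(y)\le1$ for all $r$. The function $\psi(t)=t/\Phi(t)$ is nonincreasing by convexity. Therefore
$$A_r(w\chi_{\{w\ge t\}})(y)\le\psi(t)\qquad(r,t>0).\tag{3.1}$$

For integers $r\ge1$, put
$$a_r=\big(A_r(w^{1/3})(y)\big)^3,\qquad t_r=\frac1{2C_0}\sup_{j\ge0}\kappa^ja_{r+j}.$$
Since $w(X)>0$ and $a_r\le w(X)/V(r)$, we have $0<t_r<\infty$. By definition,
$$t_r\ge\kappa\,t_{r+1},\qquad a_r\le2C_0t_r.\tag{3.2}$$

If $x\in B(y,r)$, then $x\exp(-j\omega)\in B(y,r+j)$, so $g(x\exp(-j\omega))\ge a_{r+j}$. It follows that $W(x)\ge2C_0t_r$. Hence
$$w\ge t_r\quad\text{on }G\cap B(y,r).\tag{3.3}$$

**Step 3: summation over $r$.** If $t_r\ge1$, then (3.1) and (3.3) give
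$$A_r(w\chi_G)(y)\le\psi(t_r).$$
If $t_r<1$, split $w$ at the height $\Lambda=t_r^{-1/4}$. On $\{w<\Lambda\}$ we have $w\le\Lambda^{2/3}w^{1/3}$. So (3.1) and (3.2) give
$$A_rw(y)\le\Lambda^{2/3}a_r^{1/3}+\psi(\Lambda)\lesssim t_r^{1/6}+\psi(t_r^{-1/4}).$$

By (3.2), the numbers $t_r\ge1$, listed in increasing order, are at least $1,\kappa,\kappa^2,\dots$. The numbers $t_r<1$, listed in decreasing order, are at most $1,\kappa^{-1},\kappa^{-2},\dots$. Since $\psi$ is nonincreasing and $\psi(1)=1$,
$$T(w\chi_G)(y)\lesssim\sum_{i\ge0}\big(\psi(\kappa^i)+\kappa^{-i/6}+\psi(\kappa^{i/4})\big)\lesssim1+\int_1^\infty\psi(t)\,\frac{dt}t=I_\Phi.\qquad∎$$

**Proof of (1.3) and (1.4).** Let $I_\Phi<\infty$, $f\ge0$ and $\Omega=\{Tf>\lambda\}$. Apply Proposition 3.1 to $w_k=w\chi_{\Omega\cap B(o,k)}$. By the symmetry of $T$,
$$\lambda\,w_k(X)\le2\int_G(Tf)\,w_k=2\int f\;T(w_k\chi_G)\lesssim I_\Phi\int f\,M_\Phi w.$$
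Let $k\to\infty$ and use (2.1). This proves (1.3) for $M^\infty$, with $\mathsf C\lesssim I_\Phi$.

For $M^0$ we use Vitali's lemma. It gives disjoint balls $B_i$ of radii $r_i\le2$, with $\int_{B_i}f>\lambda|B_i|$, such that the balls $5B_i$ cover $\{M^0f>\lambda\}$. For $y\in B_i$,
$$w(5B_i)\le V(6r_i)\,Mw(y)\lesssim|B_i|\,Mw(y).$$
Hence $w(5B_i)\lesssim\lambda^{-1}\int_{B_i}f\,Mw$. Sum over $i$, and note that $Mw\le M_\Phi w$ by Jensen's inequality. This completes the proof of (1.3).

Finally, $\{Mf>\lambda\}\subset\{M(f\chi_{\{f>\lambda/2\}})>\lambda/2\}$. Apply (1.3) and integrate against $p\lambda^{p-1}d\lambda$. This gives (1.4) with $\mathsf C\lesssim_pI_\Phi$. ∎

## 4. Theorem A: the lower bound

The example is a horospherical variant of the counterexamples for $s=1$ in [ORS, AO, GRS]. Put $b(x)=\langle H(x),\omega\rangle$. By (F1), every measurable set $D$ satisfies
$$|D^{-1}|=\int_De^{hb(x)}\,dx.\tag{4.1}$$
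Balls centered at $o$ are invariant under inversion, and $b$ is a homomorphism. So (4.1) gives $A_r(e^{hb})=e^{hb}$ for all $r$. The weight
$$w=\Phi^{-1}\big(e^{h(b-1)}\big)$$
therefore satisfies
$$M_\Phi w\le1\quad\text{on }\{b\le1\}.\tag{4.2}$$

**Step 1: a slab fills a fixed proportion of a ball.** Let $\tau=b(x)\ge1$. Let $D=Z_\tau(\tau)$, formed with the geodesic $t\mapsto\exp(t\omega)$ in the flat $\exp\mathfrak a$. Then $D\subset B(o,\tau+4)$, and $|b-\tau|<1$ on $D$. Hence $xD^{-1}\subset B(x,\tau+4)\cap\{|b|<1\}$. By (4.1), Lemma 2.1 and (F3),
$$|B(x,\tau+4)\cap\{|b|<1\}|\gtrsim\tau^\nu e^{h\tau}\simeq V(\tau+4).\tag{4.3}$$

**Step 2: truncation.** Fix $R>1$ and put
$$\Delta=\{\tau\omega+v:\ 1\le\tau\le R,\ v\perp\omega,\ |v|\le R+4\},$$
$$\Delta'=\{\tau\omega+v:\ |\tau|<1,\ v\perp\omega,\ |v|\le2(R+4)\}.$$
Let $\mathcal C\subset N$ be a compact set containing the $N$-components of all points of the bounded set $\exp(\Delta)B(o,R+4)$.

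There is a compact set $Q\subset N$ of positive Haar measure with $|Q\mathcal C|_N\le2|Q|_N$. To see this, take any compact $Q_0\subset N$ of positive measure. As $t\to\infty$, the automorphisms $\delta_t(n)=\exp(-t\omega)\,n\exp(t\omega)$ shrink $\mathcal C$ to the identity. So $|Q_0\delta_t(\mathcal C)|_N\le2|Q_0|_N$ for large $t$, and we may take $Q=\delta_t^{-1}(Q_0)$.

Put $F=Q\exp\Delta$, $\Sigma=Q\mathcal C\exp\Delta'$ and $f=\chi_\Sigma$. For $x\in F$, the set in (4.3) is contained in $\Sigma$. Hence $Mf>c$ on $F$, where $c>0$ depends only on $X$.

**Step 3: comparison of the two sides.** Let $\varsigma$ be the volume of a ball of radius $R+4$ in $\mathbb R^{\ell-1}$, with $\varsigma=1$ if $\ell=1$. By (4.2), for every $p\ge1$,
$$\int f^p\,M_\Phi w\le|\Sigma|\lesssim\varsigma\,|Q|_N.$$
On the other hand,
$$w(F)=\varsigma|Q|_N\int_1^R\Phi^{-1}(e^{h(\tau-1)})\,e^{-h\tau}\,d\tau\simeq\varsigma|Q|_N\int_1^{e^{h(R-1)}}\frac{\Phi^{-1}(u)}{u^2}\,du.$$
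Let $R\to\infty$. Any constant $\mathsf C$ valid in (1.3) or (1.4) is then at least a fixed multiple, depending only on $X$ and $p$, of
$$\int_1^\infty\frac{\Phi^{-1}(u)}{u^2}\,du=\int_0^\infty\frac{dt}{\max(1,\Phi(t))}=I_\Phi.$$
This proves Theorem A. ∎

## 5. Proof of Theorem C

We first show that the projection of a geodesic to $\mathfrak a$ has a velocity of bounded total variation, and nearly unit speed most of the time.

**Lemma 5.1.** *There is a constant $C_1\ge1$ such that, for every unit speed geodesic $\gamma$, the velocity $v=(H\circ\gamma)'$ satisfies $|v|\le1$ and*
$$\int_{\mathbb R}\big(|v'|+1-|v|^2\big)\le C_1.$$

*Proof.* Translate $\gamma'$ on the left to the Lie algebra. This gives a unit vector $\xi=v+\sum_\mu\xi_\mu$, with $\xi_\mu\in\mathfrak n_\mu$. The geodesic equation of a left-invariant metric is $\langle\xi',\eta\rangle=\langle\xi,[\xi,\eta]\rangle$ for all $\eta$. Taking $\eta\in\mathfrak a$, we get
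$$v'=-\sum_\mu|\xi_\mu|^2\mu,\qquad\text{while}\qquad\sum_\mu|\xi_\mu|^2=1-|v|^2.$$
Since $\langle\mu,\omega\rangle>0$ for every root, $|v'|+1-|v|^2\lesssim-\langle v,\omega\rangle'$. Integrate, and use $|\langle v,\omega\rangle|\le1$. ∎

Fix orthonormal coordinates $H_1,\dots,H_\ell$ on $\mathfrak a$. For an integer $K\ge16$, put
$$J=\lceil2C_1K\rceil,\qquad s_k=K^{2k},\qquad L_k=\frac{s_k}{2\sqrt\ell},\qquad R_0=Ks_J.$$
For $1\le k\le J$, $1\le i\le\ell$ and $\theta\in\mathbb R$, define a periodic family of thin slabs:
$$E_{k,i}(\theta)=\{x:\ \operatorname{dist}(H_i(x),\,\theta+L_k\mathbb Z)<30s_k/K\}.$$

**Proposition 5.2.** *Let $\theta_{k,i}$ be arbitrary real numbers, and put $E_k=\bigcup_iE_{k,i}(\theta_{k,i})$. Then for all $R>R_0$ and $f\ge0$,*
$$A_Rf\le\frac{V(R_0)}{V(R)}A_{R_0}f+\frac CJ\sum_{k=1}^JM^\infty M^\infty\big(\chi_{E_k}M^\infty f\big),$$
*where $C$ depends only on $X$.*

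*Proof.* Fix $x$.

**Step 1: good scales.** For $y$ with $R_0\le d(x,y)<R$, let $\gamma$ be the unit speed geodesic from $x=\gamma(0)$ to $y$. Say that $y\in U_k$ if
$$\int_{s_k/K}^{Ks_k}\big(|v'|+1-|v|^2\big)\le\frac1K.$$
The intervals of integration have disjoint interiors. By Lemma 5.1, each such $y$ lies in at least $J/2$ of the sets $U_1,\dots,U_J$. It therefore suffices to prove that
$$\frac1{V(R)}\int_{U_k}f\lesssim M^\infty M^\infty(\chi_{E_k}M^\infty f)(x).\tag{5.1}$$

**Step 2: choice of radius.** Write $s=s_k$. For $z\in X$, put $\hat v(z)=(H(z)-H(x))/s$. Let $r(z)$ be the smallest integer $r\in[s,2s]$ that minimizes
$$\min_i\ \operatorname{dist}\big(H_i(z)+r\hat v_i(z),\ \theta_{k,i}+L_k\mathbb Z\big).\tag{5.2}$$
The function $r(z)$ is measurable and does not depend on $y$.

The right side of (5.1) is at least
$$\frac1{V(s+4)}\int_{B(x,s+4)}\frac1{V(r(z)+4)}\int_{E_k\cap B(z,r(z)+4)}A_{R-s-r(z)+4}f(z')\,dz'\,dz.$$
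For $s\le r\le2s$, (F3) gives $V(s+4)V(r+4)V(R-s-r+4)\lesssim s^{2\nu}V(R)$. By Tonelli's theorem, the last display is therefore
$$\gtrsim\frac1{s^{2\nu}V(R)}\int f(y)\,|\Gamma_y|\,dy.$$
Here $\Gamma_y$ is the set of pairs $(z,z')\in X\times E_k$ such that
$$d(x,z)<s+4,\qquad d(z,z')<r(z)+4,\qquad d(z',y)<R-s-r(z)+4.\tag{5.3}$$
It remains to show that $|\Gamma_y|\gtrsim s^{2\nu}$ for every $y\in U_k$.

**Step 3: counting pairs.** Fix $y\in U_k$ and a flat containing $\gamma$. We claim that
$$z\in Z_s(s),\quad z'\in Z_s(s+r(z))\quad\Longrightarrow\quad(z,z')\in\Gamma_y.$$
By Lemma 2.1, this claim gives the required bound.

The inequalities (5.3) follow from Lemma 2.1. Indeed, $x\in Z_s(0)$, $y\in Z_s(d(x,y))$ and $16s\le d(x,y)<R$. So we only need to prove that $z'\in E_k$.

Since $y\in U_k$, the velocity $v$ takes a value $v_0$ on $[s/K,Ks]$ with $1-1/K\le|v_0|\le1$. Moreover, $|v-v_0|\le1/K$ throughout that interval. On $[0,s/K]$ we have $|v-v_0|\le2$. Thus
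$$|H(\gamma(\tau))-H(x)-\tau v_0|\le5s/K\qquad(0\le\tau\le3s).$$
Every point of $Z_s(\tau)$ is within $\sqrt s+1\le2s/K$ of $\gamma(\tau)$. Hence
$$|H(\zeta)-H(x)-\tau v_0|\le7s/K\qquad(\zeta\in Z_s(\tau),\ 0\le\tau\le3s).\tag{5.4}$$

Taking $\tau=s$ gives $|\hat v(z)-v_0|\le7/K$, so $\frac12\le|\hat v(z)|\le2$. Some coordinate then satisfies $s|\hat v_i(z)|\ge L_k$. As $r$ runs through the real interval $[s,2s]$, the number $H_i(z)+r\hat v_i(z)$ must meet $\theta_{k,i}+L_k\mathbb Z$. Rounding $r$ to the nearest integer shows that the minimum of (5.2) is at most $1$.

Now write $r=r(z)$. By (5.4),
$$|H(z')-H(z)-r\hat v(z)|=|H(z')-H(x)-(s+r)\hat v(z)|\le\frac{7s}K+3s\cdot\frac7K=\frac{28s}K.$$
Since $1+28s/K<30s/K$, we conclude that $z'\in E_k$. ∎

**Proof of Theorem C.** Exponential decay implies boundedness by (2.1).

Conversely, suppose that $M^\infty$ has norm $\mathfrak m<\infty$ on $\mathcal Y$, and let $0\le f\in\mathcal Y$. Take $K$ so large that $P=\lfloor K/(120\sqrt\ell)\rfloor\ge1$. For fixed $k$ and $i$, the sets
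$$E_{k,i}(60js_k/K),\qquad 0\le j<P,$$
are pairwise disjoint. By the lower $q$-estimate, we can choose $\theta_{k,i}$ so that
$$\|\chi_{E_{k,i}(\theta_{k,i})}M^\infty f\|\le C_{\mathcal Y}P^{-1/q}\,\mathfrak m\,\|f\|.$$
Proposition 5.2 now gives
$$\|A_Rf\|\le\Big(\frac{V(R_0)}{V(R)}\,\mathfrak m+C\ell\,C_{\mathcal Y}P^{-1/q}\,\mathfrak m^3\Big)\|f\|.$$
The expression in parentheses does not depend on $f$. Letting $R\to\infty$ and then $K\to\infty$, we get $\|A_R\|\to0$.

As in [YYZ, R], a semigroup inequality upgrades decay to exponential decay. By Lemma 2.2,
$$\|A_{r_1+r_2}\|\le C_2\|A_{r_1+4}\|\,\|A_{r_2+4}\|.$$
Fix $r_2\ge5$ with $C_2\|A_{r_2+4}\|\le\frac12$. Then $\|A_{r+r_2-4}\|\le\frac12\|A_r\|$ for all $r\ge5$. Since $\sup_{r\ge1}\|A_r\|\lesssim\mathfrak m$, iteration gives exponential decay. ∎

Some hypothesis on $\mathcal Y$ is needed, since $\|A_r\|=1$ on $L^\infty$.

## 6. Proof of Theorem B

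In this section constants may also depend on $w,p,\alpha,\beta$.

**(a)$\Rightarrow$(b).** Use (F5), and apply Theorem C with $\mathcal Y=L^p(w)$ and $q=p$.

**(b)$\Rightarrow$(c).** Hölder's inequality gives
$$\int_F(A_r\chi_E)\,w\lesssim e^{-\varepsilon r}w(E)^{1/p}w(F)^{1-1/p}.$$
By (F3), $e^{-\varepsilon r}\lesssim V(r)^{\beta-1}$ when $\beta$ is close enough to $1$.

**(c)$\Rightarrow$(d).** This is immediate.

**(d)$\Rightarrow$(b), and the weak type.** We use the level set argument of [NT, OR, AO, GRS], in a form that does not depend on the rank.

Let $w$ be $(\alpha,\beta)$-admissible, and put $q=p/\alpha$ and $\eta=(1-\beta)/2$. Apply (1.1) with $F$ a bounded subset of $\{A_r\chi_E\ge t\}$, and then exhaust that set. This gives
$$w(\{A_r\chi_E\ge t\})\lesssim\big(t^{-1}V(r)^{\beta-1}\big)^q\,w(E).\tag{6.1}$$

For $f\ge0$, put $g_0=c_VA_1f$ and $g=c_V^2A_2f$. These functions have three properties:

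- $A_rf\le A_{r+1}g_0$ for $r\ge1$;
- $g(z)\ge g_0(y)$ whenever $d(y,z)<1$;
- $\|g\|_{L^p(w)}\lesssim\|f\|_{L^p(w)}$, by (F5).

Fix $\lambda>0$ and an integer $r\ge1$. Let $m=m(r)$ be the least positive integer with $2^m\ge V(r)$, and put $D_k=\{g>2^k\lambda\}$. We claim that $A_rf(x)>2\lambda$ implies
$$A_{r+2}\chi_{D_k}(x)\gtrsim2^{-k}\,2^{-\eta(m-k)}\quad\text{for some }0\le k\le m.\tag{6.2}$$

Suppose first that $g_0(y)>2^m\lambda$ for some $y\in B(x,r+1)$. Then $B(y,1)\subset D_m\cap B(x,r+2)$, so (6.2) holds with $k=m$.

Otherwise, $g_0\le\lambda+\lambda\sum_{k=0}^{m-1}2^k\chi_{D_k}$ on $B(x,r+1)$. Hence
$$\sum_{k=0}^{m-1}2^kA_{r+1}\chi_{D_k}(x)>1.$$
Since $\sum_{j\ge1}2^{-\eta j}<\infty$ and $A_{r+1}\le c_VA_{r+2}$, (6.2) follows again.

Combine (6.1) and (6.2), and use $V(r+2)\simeq2^m$. We obtain
$$w(\{A_rf>2\lambda\})\lesssim\sum_{k=0}^m2^{q\beta k}\,2^{-q\eta(m-k)}\,w(\{g>2^k\lambda\}).\tag{6.3}$$

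If $\beta<\alpha$, then $q\beta<p$. Integrating (6.3) against $\lambda^{p-1}d\lambda$ gives
$$\|A_rf\|_{L^p(w)}^p\lesssim\sum_{k=0}^m2^{-(p-q\beta)k}\,2^{-q\eta(m-k)}\|g\|_{L^p(w)}^p\lesssim2^{-cm}\|f\|_{L^p(w)}^p$$
for some $c>0$. This proves (b) for integer $r$. The general case follows from $A_r\le c_VA_{\lceil r\rceil}$.

If $\beta=\alpha$, then $q\beta=p$. By (F3), $m(r)$ takes each value a bounded number of times. Summing (6.3) over $r$ gives
$$w(\{M^\infty f>2c_V\lambda\})\lesssim\sum_{k\ge0}2^{pk}\,w(\{g>2^k\lambda\})\lesssim\lambda^{-p}\|f\|_{L^p(w)}^p.$$
Together with (F5), this is the weak type $(p,p)$. ∎

## Appendix. Proof of (F4) on harmonic NA groups

We follow Ionescu's rank one argument [I1]. Balls of radius at most $1$ are handled by Vitali's lemma. Let $\widetilde M^\infty$ be the supremum over the remaining balls.

Write $(n,t)$ for $n\exp(t\omega)$, where $n=(\mathsf x,\mathsf z)$ in the usual $H$-type coordinates. Put $\|n\|=(|\mathsf x|^4/16+|\mathsf z|^2)^{1/2}$, so that $|\{\|n\|\le R\}|_N=cR^h$. The distance formula [ADY] is
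$$\cosh^2\frac{d(o,(n,t))}2=\Big(\cosh\frac t2+\frac{e^{-t/2}}8|\mathsf x|^2\Big)^2+\frac{e^{-t}}4|\mathsf z|^2.$$
The right side is at least $e^{-t}\|n\|^2/4$. By left invariance, $d((n,t),(n',t'))<r$ therefore implies
$$\|n^{-1}n'\|\le2e^{(r+t+t')/2}.$$

Let $M_N$ be the Hardy–Littlewood operator of the homogeneous group $N$. For a set $E\subset X$ of finite measure, put
$$m(n,t')=M_N(\chi_E(\cdot,t'))(n)\in[0,1],\qquad\phi(n)=\int_{\mathbb R}m(n,t')\,e^{-ht'/2}\,dt'.$$
A ball of radius $r\ge1$ containing $x=(n,t)$ lies in $B(x,2r)$. By the distance estimate,
$$|E\cap B(x,2r)|\lesssim e^{hr}e^{ht/2}\phi(n).$$
Thus $\widetilde M^\infty\chi_E(n,t)\lesssim e^{ht/2}\phi(n)$. Integrating $e^{-ht}\,dt\,dn$ over the level set gives
$$|\{\widetilde M^\infty\chi_E>\lambda\}|\lesssim\lambda^{-2}\int_N\phi^2\,dn.$$

Substitute $u=e^{-ht'}$ and put $I(n)=\int_0^\infty m^{3/2}\,du$. Split the integral for $\phi$ at $u=I(n)$. Using $m\le1$ on the first part and Hölder's inequality on the second, we get
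$$\phi(n)\simeq\int_0^\infty m\,u^{-1/2}\,du\le2I^{1/2}+I^{2/3}\big(2I^{-1/2}\big)^{1/3}\lesssim I(n)^{1/2}.$$
Since $M_N$ is bounded on $L^{3/2}(N)$, we have $\int_NI\,dn\lesssim|E|$. So $\widetilde M^\infty$ is of restricted weak type $(2,2)$. Interpolation with the $L^\infty$ bound gives (F4). ∎
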